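\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cl}{Claim}[section]
\newtheorem*{conj}{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}

\title{A short proof of equitable $\Delta$-colorability\\
of planar graphs with $\Delta\ge 8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kostochka, Lin and Xiang proved that a graph of maximum degree at most $r$ has an
equitable $r$-coloring if it is planar and $r\ge 8$, or if it embeds in a surface of
non-negative Euler characteristic and $r\ge 9$. We give a short proof of both results
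that relies only on Euler's Formula. An edge count shows that the digraph of possible
moves between color classes has a strong component containing all but at most three
classes. A recoloring around one vertex, found by averaging, then leads to a contradiction.
\end{abstract}

\section{Introduction}

An \emph{equitable $r$-coloring} of a graph $G$ is a partition of $V(G)$ into $r$
independent sets, possibly empty, whose sizes differ by at most one. Hajnal and
Szemer\'edi~\cite{HS} showed that such a partition exists whenever $r$ exceeds the maximum
degree $\Delta(G)$. In 1994, the following analogue of Brooks' Theorem was proposed.

\begin{conj}[Chen, Lih and Wu~\cite{CLW}]
Every $r$-colorable graph $G$ with $\Delta(G)\le r$ has an equitable $r$-coloring, unless
$r$ is odd and $G$ contains $K_{r,r}$.
\end{conj}

Among the first cases settled were $r=3$~\cite{CLW}, bipartite graphs~\cite{LW} and
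$r=4$~\cite{KK4}. For planar graphs, Zhang and Yap~\cite{ZY} treated $r\ge 13$, and
Nakprasit~\cite{N} lowered the threshold to $9$. Kostochka, Lin and Xiang~\cite{KLX} then
obtained the two theorems below. In their terminology, a graph is \emph{semi-planar} if it
embeds in a surface of non-negative Euler characteristic.

\begin{thm}[\cite{KLX}]\label{semi}
For $r\ge 9$, every semi-planar graph $G$ with $\Delta(G)\le r$ has an equitable
$r$-coloring.
\end{thm}

\begin{thm}[\cite{KLX}]\label{planar}
For $r\ge 8$, every planar graph $G$ with $\Delta(G)\le r$ has an equitable $r$-coloring.
\end{thm}

Most of~\cite{KLX} is devoted to $r=8$, where the argument has more than a dozen subcases
and includes a discharging procedure. Kierstead, Kostochka and Xiang~\cite{KKX} later
proved a list version for planar graphs, but only for $r\ge 9$. In a very recent preprint,
Choi and Sieniawski~\cite{CS} prove the whole conjecture, and hence both theorems. Their
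proof is much more involved than the one below, and it builds on the structural results
of~\cite{KK4}.

The purpose of this note is to derive Theorems~\ref{semi} and~\ref{planar} directly from
Euler's Formula, without appealing to any coloring theorem. Two steps are new. The first is
the count that excludes $k=3$ in Lemma~\ref{giant}. It yields a large strong component even
when $r=8$, and it replaces the discharging, the entire case of five accessible classes,
and the cases with components of orders $3,3,2$ in~\cite{KLX}. The second is the weighting
in Section~\ref{sec:planar}. It lets us work with a single vertex, however the remaining
classes are attached to the large component.

The other ingredients are borrowed, and we reprove them in the form we need. The auxiliary
digraph, accessible classes, solo neighbors and their weights come from the proof of the
Hajnal--Szemer\'edi Theorem by Kierstead and Kostochka~\cite{KK}. From~\cite{KLX} we take
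the application of Euler's Formula to strong components, the use of unequal weights, the
treatment of nonadjacent solo neighbors, and the final exchange and edge count in
Section~\ref{sec:planar}. The induction on the number of vertices, and the recoloring
behind Lemma~\ref{rich}(c) and the end of Claim~\ref{two}, follow~\cite{KKX}.

Section~\ref{sec:setup} contains the setup and the lemmas shared by the two proofs. We
deduce Theorem~\ref{semi} in Section~\ref{sec:semi} and Theorem~\ref{planar} in
Section~\ref{sec:planar}.

\section{Preliminaries and common setup}\label{sec:setup}

All graphs are finite and simple. We write $X+v$ for $X\cup\{v\}$, $X-v$ for
$X\setminus\{v\}$, and $e(X,Y)$ for the number of edges between disjoint sets $X$ and $Y$.
A vertex \emph{sees} a set if it has a neighbor there, and \emph{misses} it otherwise. We
need the following standard consequences of Euler's Formula.

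\begin{lem}\label{euler}
(a) A semi-planar graph on $m$ vertices has at most $3m$ edges, and at most $2m$ edges if
it is bipartite.

(b) A planar graph on $m\ge 3$ vertices has at most $3m-6$ edges, and at most $2m-4$ edges
if it is bipartite. In particular, it contains no $K_{3,3}$.
\end{lem}

Suppose that one of the theorems fails for some $r$, and let $G$ be a counterexample with
the least number $n$ of vertices. Thus $n>r\ge 8$, the graph $G$ is semi-planar, and $G$ is
planar if $r=8$. By Lemma~\ref{euler}, $G$ has a vertex $x$ of degree at most $r-3$. By
minimality, $G-x$ has an equitable $r$-coloring. Put $s=\lceil n/r\rceil$. Each class of
such a coloring is either \emph{full}, of size $s$, or \emph{small}, of size $s-1$, and at
least one class is small.

Let $\cH$ be the digraph on the $r$ classes in which $UW$ is an arc if $U\ne W$ and some
vertex of $U$ misses $W$. Such a vertex is a \emph{witness} of the arc. Paths in $\cH$ are
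directed and may consist of a single class. To \emph{shift} along a path, we move one
witness of each of its arcs into the next class. The classes stay independent, and in terms
of sizes, one vertex passes from the first class to the last.

A class is \emph{accessible} if it has a path to a small class. Let $\cA$ be the family of
accessible classes, let $\cB$ consist of the other classes, and put $a=|\cA|\ge 1$ and
$b=|\cB|=r-a$. All classes in $\cB$ are full. \emph{We fix an equitable $r$-coloring of
$G-x$ for which $a$ is maximum.}

An \emph{$x$-path} is a path in $\cH$ whose first class is missed by $x$. To \emph{insert
$x$ along it}, we shift along the path and add $x$ to its first class. This enlarges the
last class by one vertex and preserves all other sizes. As $G$ is a counterexample, no
$x$-path ends in a small class. Hence the family $\cR$ of last classes of $x$-paths
satisfies $\cR\subseteq\cB$. No arc leaves $\cR$, and $|\cR|\ge 3$ because $d(x)\le r-3$.
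Write $B$ and $R$ for the unions of the classes in $\cB$ and $\cR$. Then
\begin{equation}\label{sees}
\begin{gathered}
\text{\em each vertex of $B+x$ sees every class in $\cA$, and}\\
\text{\em each vertex of $R$ sees every class outside $\cR$.}
\end{gathered}
\end{equation}
Moreover,
\begin{equation}\label{pair}
\text{\em if $U\in\cR$ and $W$ lie in different strong components of $\cH$, then
$e(U,W)\ge s$.}
\end{equation}
Indeed, if $UW$ is not an arc, then all $s$ vertices of $U$ see $W$. Otherwise $W\in\cR$
and $WU$ is not an arc, so all $s$ vertices of $W$ see $U$.

Let $v$ be a vertex in a class $U$. A vertex $y$ is a \emph{solo neighbor} of $v$ if
$N(y)\cap U=\{v\}$. For a set $X$ all of whose vertices see $U$, define
\begin{equation}\label{weight}
w_X(v)=\sum_{y\in N(v)\cap X}\frac{1}{|N(y)\cap U|},
\qquad\text{so that}\qquad \sum_{v\in U}w_X(v)=|X|.
\end{equation}
A solo neighbor in $X$ contributes $1$ to $w_X(v)$, and any other neighbor contributes at
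most $1/2$.

\begin{lem}\label{solo}
If a vertex $v$ of a class $U$ has a solo neighbor $y\in R$, then $v$ does not witness the
first arc of any path from $U$ to a small class.
\end{lem}

\begin{proof}
Such a path would lie in $\cA$, and so would avoid $\cR$. Shift along it using $v$, insert
$x$ along an $x$-path ending in the class of $y$, and move $y$ to $U-v$. The result is an
equitable $r$-coloring of $G$, a contradiction.
\end{proof}

The next lemma is the main step.

\begin{lem}\label{giant}
The family $\cR$ contains a strong component $\cK$ of $\cH$ with $k$ classes, where
$k\ge 5$ if $r=8$, and $k\ge r-2$ if $r\ge 9$.
\end{lem}

\begin{proof}
The family $\cR$ is a union of strong components and has at least three classes. Let $\cK$
be a minimal subfamily of $\cR$ with these two properties, let $k=|\cK|$, and let $K$ be the
union of its classes. It suffices to prove the bounds on $k$. Indeed, if $k\ge 5$ and $\cK$
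were divided into two nonempty unions of strong components, then one of them would
contradict minimality.

By~\eqref{pair} and Lemma~\ref{euler}(a),
\[
k(r-k)s\le e\bigl(K,V(G-x)\setminus K\bigr)\le 2(n-1)<2rs.
\]
If $r\ge 9$, then $3(r-3)\ge 2r$, so this excludes $3\le k\le r-3$. If $r=8$, it excludes
$k=4$.

It remains to exclude $r=8$, $k=3$. Fix a small class $V_1$ and put $X=K\cup V_1$. Let $Y$
be the union of the other four classes, and for $v\in Y$ let $c(v)=\max\{2,|N(v)\cap X|\}$.
We claim that each class $U\subseteq Y$ satisfies
\begin{equation}\label{count}
\sum_{v\in U}c(v)\ge 3s+|U|.
\end{equation}
If $U\in\cR$, then $e(U,K)\ge 3s$ by~\eqref{pair} and $e(U,V_1)\ge|U|$ by~\eqref{sees}, as
required. If $U\notin\cR$, then every vertex of $K$ sees $U$, so by~\eqref{weight} it is
enough to check that $c(v)\ge w_K(v)+1$ for each $v\in U$. This is clear when $v$ sees
$V_1$. When $v$ misses $V_1$, it has no solo neighbor in $K$ by Lemma~\ref{solo}, and hence
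$w_K(v)\le c(v)/2\le c(v)-1$. This proves~\eqref{count}.

Now let $Y'=\{v\in Y: c(v)>2\}$. Summing~\eqref{count} and applying Lemma~\ref{euler}(a) to
the edges between $X$ and $Y'$, we obtain
\[
12s+|Y|\le\sum_{v\in Y}c(v)=e(X,Y')+2|Y\setminus Y'|\le 2|X|+2|Y|.
\]
This is impossible, since $|X|=4s-1$ and $|Y|\le 4s$.
\end{proof}

We keep the notation $\cK$, $k$ and $K$. Let $T$ be an accessible class whose distance in
$\cH$ to the set of small classes is largest (possibly zero). Then every other accessible
class has a path to a small class that avoids $T$. Say that a set of vertices \emph{splits}
if it can be partitioned into independent sets of size $s$.

\begin{lem}\label{exchange}
Suppose that $u\in T$ has a solo neighbor in $K$.

(a) The vertex $u$ has at most $b+1$ neighbors in $B+x$.

(b) If $y,y'\in B$ are distinct nonadjacent solo neighbors of $u$, then neither $B+u-y$ nor
$B+u+x-y-y'$ splits.
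\end{lem}

\begin{proof}
By Lemma~\ref{solo} and the choice of $T$, the vertex $u$ sees each of the other $a-1$
accessible classes. Since $d(u)\le a+b$, part (a) follows.

For (b), take a shortest path $Q$ from $T$ to a small class. By Lemma~\ref{solo}, $u$
witnesses no arc of $Q$. If $B+u-y$ splits, use its parts in place of $\cB$, and replace
$T$ by $T-u+y$. This class is still accessible along $Q$, and the other classes of $\cA$
keep their paths avoiding $T$. As $y'$ misses $T-u+y$, its class is now accessible too,
contrary to the maximality of $a$. If $B+u+x-y-y'$ splits, use its parts in place of $\cB$,
replace $T$ by $T-u+y+y'$, and shift along $Q$. This colors $G$ equitably, again a
contradiction.
\end{proof}

Call $u\in T$ \emph{rich} if it has at least $k$ solo neighbors in $B$, at least $k-3$ of
these lie in $K$, and at most two of its neighbors in $K$ are not solo.

\begin{lem}\label{rich}
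Let $u\in T$ be rich. Then:

(a) $u$ sees every class of $\cK$;

(b) there are distinct $W,W'\in\cK$ in each of which $u$ has at least two neighbors, all of
them solo;

(c) if $z$ is the only neighbor of $u$ in some class of $\cK$, then $z$ sees both $W$ and
$W'$.
\end{lem}

\begin{proof}
Let $S$ be the set of solo neighbors of $u$ in $B$. As in~\cite{KKX}, call $y\in S$
\emph{useful} if it has a non-neighbor in $S-y$. We first show that at most $k-4$ vertices
of $S$ are not useful. If $r=8$, then $|S|\ge k\ge 5$, and two such vertices, together with
$u$ and three more vertices of $S$, would give a $K_{3,3}$. If $r\ge 9$, then
$|S|\ge k\ge 7$, and four such vertices, together with $u$ and three more vertices of $S$,
would span at least $25$ edges on $8$ vertices. Both contradict Lemma~\ref{euler}.

In particular, $K$ contains a useful vertex $y$. If $u$ misses a class $U\in\cK$, then
shift along a path in $\cK$ from $U$ to the class of $y$, add $u$ to the first class, and
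remove $y$. This splits $B+u-y$, contrary to Lemma~\ref{exchange}(b). So (a) holds.

At most $2+(k-4)$ neighbors of $u$ in $K$ are not useful vertices of $S$. Hence there are
two classes $W,W'\in\cK$ in which all neighbors of $u$ are useful. By (a), $u$ has a
neighbor $y\in W$. If it were the only one, then replacing $W$ by $W-y+u$ would split
$B+u-y$. The same applies to $W'$, and (b) follows.

Finally, let $N(u)\cap U=\{z\}$ with $U\in\cK$, so that $U\ne W,W'$. If $z$ missed $W$,
then replacing $U$ and $W$ by $U-z+u$ and $W-y+z$ would split $B+u-y$. So $z$ sees $W$, and
likewise $W'$.
\end{proof}

\section{Proof of Theorem~\ref{semi}}\label{sec:semi}

The following claim holds for every $r\ge 8$ in the setup of Section~\ref{sec:setup}.

\begin{cl}\label{two}
We have $b\ge k+2$.
\end{cl}

\begin{proof}
Suppose that $b\le k+1$. By~\eqref{sees} and~\eqref{weight}, the function $w_K+w_{B+x}$
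sums to $(k+b)s+1$ over $T$. So it exceeds $k+b$ at some $u\in T$. Let $u$ have $q$ solo
neighbors in $K$ and $d$ neighbors in $B+x$. A solo neighbor in $K$ contributes $2$ to
$w_K(u)+w_{B+x}(u)$, and any other neighbor contributes at most $1$. Therefore
\[
q+d>k+b\ge 2k>r.
\]
Thus $q\ge 1$, and Lemma~\ref{exchange}(a) gives $d\le b+1\le k+2$. It follows that
$q\ge k$, so $u$ is rich.

Take $W$ and $W'$ from Lemma~\ref{rich}. Parts (a) and (b) of that lemma already account
for $k+2$ neighbors of $u$. Hence $u$ has exactly two neighbors in each of $W$ and $W'$,
exactly one in every other class of $\cK$, and none elsewhere in $B+x$.

Choose a shortest $x$-path ending in $W$ or $W'$, say in $W$, and let
$N(u)\cap W=\{y,y'\}$. Insert $x$ along this path, and let $z$ be the vertex that enters
$W$ (possibly $z=x$). Then $z$ misses $W$ and lies in $(B+x)\setminus(W\cup W')$. By
Lemma~\ref{rich}(c), $z$ is not adjacent to $u$. So we may replace $W+z$ by the independent
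set $W+z+u-y-y'$ of size $s$. This splits $B+u+x-y-y'$, contrary to
Lemma~\ref{exchange}(b).
\end{proof}

If $r\ge 9$, then Claim~\ref{two} and Lemma~\ref{giant} give $b\ge r$, whereas $b=r-a<r$.
This proves Theorem~\ref{semi}.\qed

\section{Proof of Theorem~\ref{planar}}\label{sec:planar}

Only $r=8$ is left. Now $7\ge b\ge k+2\ge 7$, so $k=5$, $b=7$ and $a=1$. In particular, $T$
is the only small class, and $G-x$ has $8s-1$ vertices.

\begin{cl}\label{exists}
The class $T$ contains a rich vertex.
\end{cl}

\begin{proof}
By~\eqref{weight}, the function $w_K+3w_B$ sums to $26s$ over the $s-1$ vertices of $T$. So
it exceeds $26$ at some $u\in T$. Among the at most eight neighbors of $u$, a solo neighbor
in $K$ contributes $4$, a solo neighbor in $B\setminus K$ contributes $3$, and any other
neighbor contributes at most $2$. Since $5\cdot 4+3\cdot 2=26$, the vertex $u$ has at least
six solo neighbors in $B$, and hence at most two other neighbors. Since
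$2\cdot 4+6\cdot 3=26$, at least three of its solo neighbors lie in $K$.
\end{proof}

Apply Lemma~\ref{rich} to a rich vertex $u$. As $u$ sees all five classes of $\cK$ and
$d(u)\le 8$, one of $W$ and $W'$, say $W$, contains exactly two neighbors $y,y'$ of $u$.
For the same reason, some class of $\cK$ contains exactly one neighbor $z$ of $u$. By
Lemma~\ref{rich}(c), $z$ sees $W$.

Replacing $T$ and $W$ by $T-u+y+y'$ and $W^*=W-y-y'+u$ gives another equitable coloring of
$G-x$, with small class $W^*$. Since $a=1$ is maximum, no other class of this coloring is
accessible. So each of the $4s$ vertices of $Y=K\setminus W$ sees $W^*$, and therefore sees
$W$ or is adjacent to $u$. At most six vertices of $Y$ are adjacent to $u$, and one of
them, $z$, sees $W$. Thus $e(Y,W)\ge 4s-5$.

In the original coloring, \eqref{pair} shows that each of the four classes in $Y$ also
sends at least $s$ edges to each of the three classes outside $\cK$. Altogether,
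\[
e\bigl(Y,V(G-x)\setminus Y\bigr)\ge 16s-5>2(8s-1)-4,
\]
which contradicts Lemma~\ref{euler}(b). This proves Theorem~\ref{planar}.\qed

\end{document}
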